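\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Poisson cylinders in symmetric spaces}
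\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Poisson cylinders around the translates of a totally geodesic submanifold $Y$ of a symmetric space $X$ of noncompact type, and determine for which pairs $(X,Y)$ there is a connectivity phase transition. In rank one there always is. In higher rank there is one if and only if, in every direction, the volume growth rate of $Y$ is less than half that of $X$. Otherwise the cylinders are connected at every intensity, even though correlations decay exponentially. If $X$ is irreducible of higher rank and one half is exceeded, the collection of cylinders has finite diameter, as in Euclidean space. In higher rank we also show that the two-point function is bounded by the Harish-Chandra function throughout the disconnected phase, and that this phase includes the critical point.
\end{abstract}

\section{Introduction}

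In the Poisson cylinder model \cite{TW}, one places a cylinder of radius one around each line of an invariant Poisson line process of intensity $u$. Broman and Tykesson found that the union of the cylinders behaves in two very different ways. In $\BR^d$ it is connected for every $u>0$, and any two cylinders are linked through at most $d-2$ others \cite{BT1}. In hyperbolic space $\BH^d$ it is disconnected for small $u$ and connected for large $u$, and the number of links needed is unbounded \cite{BT2}.

It is natural to ask what decides between these behaviours. The explanation suggested in \cite{BT2} is the probability that a single cylinder meets two distant balls, which decays polynomially in $\BR^d$ and exponentially in $\BH^d$. In this paper we answer the question for cylinders of all dimensions in all symmetric spaces of noncompact type. The decay is exponential in all of these models, and yet both behaviours occur.

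We first describe the model briefly; the details are in Section \ref{sec:model}. Let $X$ be a symmetric space of noncompact type, and let $G$ be the identity component of its isometry group. The rank of $X$ is the largest dimension of a flat in $X$. Thus $\BH^d$ has rank one, while $\BH^2\times\BH^2$ and $SL_3(\BR)/SO(3)$ have rank two. Let $Y$ be a complete, connected, totally geodesic submanifold of positive dimension through a base point $o$. \emph{We assume throughout that $Y$ contains no irreducible factor of $X$.} Nothing is lost by this, since such a factor splits off from every cylinder.

The space of translates $gY$, $g\in G$, carries an invariant measure $\mu$, unique up to scaling. Let $\omega$ be a Poisson process with intensity measure $u\mu$, and put
\[
\cc(L)=\{x\in X:d(x,L)\le 1\},\qquad \CC=\bigcup_{L\in\omega}\cc(L),\qquad
u_c=\inf\{u>0:\CC\text{ is a.s.\ connected}\}.
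\]
For $v\in T_oX$, let $h_X(v)$ be the trace of the square root of the Jacobi operator $-R(\cdot,v)v$. For a unit vector $v$, this is the exponential growth rate of the volume element along the geodesic in direction $v$. In $\BH^d$ it equals $d-1$. Define $h_Y$ on $T_oY$ in the same way, and let
\[
\kappa=\max\{2h_Y(v)-h_X(v):v\in T_oY,\ |v|=1\}.
\]
Our main result is the following classification.

\begin{thm}\label{thm:main}
We have $u_c<\infty$, and $\CC$ is a.s.\ connected for every $u>u_c$. Furthermore,
\[
u_c=0\quad\text{if and only if}\quad \rank X\ge 2\ \text{ and }\ \kappa\ge 0.
\]
\end{thm}

\noindent{\bf Remarks:} If $Y$ is a geodesic or a flat, then $h_Y=0$, so the phase transition of \cite{BT2} is present in every $X$. If $Y=SL_k(\BR)/SO(k)$ and $X=SL_n(\BR)/SO(n)$ with $2\le k<n$, then for $v=\mathrm{diag}(v_1,\dots,v_k,0,\dots,0)$,
\[
h_Y(v)=\sum_{i<j\le k}|v_i-v_j|,\qquad h_X(v)=h_Y(v)+(n-k)\sum_i|v_i|.
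\]
Hence $\kappa$ has the sign of $2k-n-1$, and there is a phase transition exactly when $2k\le n$. The diagonal of $\BH^2\times\BH^2$ and a plane in $\BH^3$ both have $\kappa=0$. The first model is always connected, while the second is not.

The sign of $\kappa$ also has a meaning in representation theory. Benoist and Kobayashi \cite[Theorem 4.1]{BK} proved that for an algebraic reductive subgroup $H$, the representation $L^2(G/H)$ is tempered if and only if a certain inequality holds. When $H$ is the stabilizer of $Y$, their inequality reads $\kappa\le0$. We will not use this.

\medskip

A \emph{chain} is a finite sequence of cylinders of $\omega$ in which consecutive members intersect. It joins $x$ to $y$ if its first member contains $x$ and its last contains $y$, and we write $x\leftrightarrow y$ if such a chain exists. As in \cite{BT2}, $\diam(\CC)$ is the supremum, over pairs of cylinders of $\omega$, of the least number of further cylinders needed to link them.

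\begin{thm}\label{thm:diam}
\begin{enumerate}
\item[(a)] Suppose that $X$ has rank one, or that $\kappa<0$, or that $Y$ projects to a point in some irreducible factor of $X$. Then $\diam(\CC)=\infty$ a.s.\ for every $u>0$.
\item[(b)] Suppose that $\kappa>0$ and that none of the conditions in (a) holds. Then there is $m=m(X,Y)<\infty$ such that $\diam(\CC)\le m$ a.s.\ for every $u>0$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark:} This leaves out the diameter in the remaining cases with $\kappa=0$, which we do not determine.

\medskip

The main step towards Theorem \ref{thm:main} is a dichotomy which holds at every intensity.

\begin{thm}\label{thm:gap}
Suppose that $\rank X\ge2$. For every $u>0$, either $\CC$ is a.s.\ connected, or
\begin{equation}\label{eqn:gap}
\BP[o\leftrightarrow\exp_o(v)]\le e^{-h_X(v)/2}\qquad\text{for all }v\in T_oX.
\end{equation}
The first alternative holds exactly for $u>u_c$, and the second exactly for $u\le u_c$.
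\end{thm}

\noindent{\bf Remarks:} Up to a polynomial factor, the right hand side of \eqref{eqn:gap} is the Harish-Chandra function, see \eqref{eqn:Xi}. So at $u_c$ the two-point function jumps from being almost square integrable to being bounded away from zero. The proof does not use that $Y$ is totally geodesic, except through parts (b) and (c) of Lemma \ref{lem:one}.

The closest earlier result that we know of is due to Hutchcroft and Pan \cite{HP}. They showed that for Bernoulli percolation on the product of a tree and $\mathbb Z^d$, the uniqueness threshold equals the $L^2$ threshold of \cite{Hut}. Non-uniqueness at the threshold itself is known for Kazhdan groups \cite{LyS} and for non-amenable products \cite{Per}. Another contrast between rank one and higher rank appears for Poisson--Voronoi tessellations of low intensity \cite{FMW,GR,DGKRW}. For more recent work on unbounded Poisson objects in $\BH^d$, see \cite{BBGT,BHT,BGR}.

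\medskip

Our main tool is a folding inequality, which can be described informally as follows. Let $\psi(a)$ be the exponential decay rate of the two-point function along a vector $a$ in the Weyl chamber, and let $\rho=h_X/2$. Every wall of the chamber determines a subspace of $X$ which is the product of a rank one space and a Euclidean space. Consider paths which go out and come back in the rank one factor, while moving forward in the Euclidean factor. There are exponentially many such paths, they have the same endpoints, and the forward motion keeps the way out apart from the way back. A second moment argument then shows that, unless $\psi$ vanishes, $\psi-\rho$ cannot increase when $a$ is projected onto the wall. Repeated projections take any vector to $0$ in the limit, so that $\psi\equiv0$ or $\psi\ge\rho$. Going out and coming back is a version of the backscattering arguments of Lalley and Sellke \cite{LaS} and of \cite{HP}. The difference is that $X$ has no Euclidean factor, so that we work near one wall at a time and iterate.

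The rest of the paper is organized as follows. Section \ref{sec:model} defines the model, and Section \ref{sec:prel} contains estimates for a single cylinder. Sections \ref{sec:rankone} and \ref{sec:small} treat the two cases with a phase transition. The folding inequality is proved in Section \ref{sec:fold}. Theorems \ref{thm:gap} and \ref{thm:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:diam} in Section \ref{sec:diam}.

\section{The model}\label{sec:model}

We write $B(x,r)$ for closed balls. The letters $c,C$ denote positive finite constants which may change from line to line, and which may depend on $X$, $Y$ and $u$.

\subsection{Some facts about symmetric spaces}

We refer to \cite{Ebe,Hel} for the following. Let $K$ be the stabilizer of $o$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition, with involution $\theta$. We identify $\fp$ with $T_oX$, so that $\exp_o(v)=e^vo$. Extend the inner product of $\fp$ to $\fg$ so that on each simple ideal it is a multiple of the Killing form twisted by $-\theta$. Then $\ad v$ is symmetric for $v\in\fp$, and the Jacobi operator is $(\ad v)^2$. Since $\ad v$ interchanges $\fk$ and $\fp$, the number $h_X(v)$ is the sum of the positive eigenvalues of $\ad v$ on $\fg$.

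Fix a maximal abelian subspace $\fa\subset\fp$ and a closed Weyl chamber $\fa^+$. The dimension of $\fa$ is the rank of $X$. We write $\fg_\alpha$ for the root spaces, $m_\alpha=\dim\fg_\alpha$, and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. The irreducible factors $X_i$ of $X$ give a decomposition $\fa=\bigoplus\fa_i$, and every subspace of $\fa$ invariant under the Weyl group is a sum of some of the $\fa_i$.

For $x,y\in X$ there is a unique $a(x,y)\in\fa^+$ such that some element of $G$ maps $(x,y)$ to $(o,e^{a(x,y)}o)$. This vector has length $d(x,y)$ and is $1$-Lipschitz in each variable, and
\[
h_X(v)=2\rho(a(o,e^vo)).
\]
The image of the volume measure under $x\mapsto a(o,x)$ has density proportional to $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(a)$. In particular,
\begin{equation}\label{eqn:shell}
\vol\{y:|a(o,y)-a|\le1\}\ge c\,e^{2\rho(a)},\qquad a\in\fa^+.
\end{equation}

If $\rank X\ge2$, then
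\begin{equation}\label{eqn:sphere}
\text{any two points of $\partial B(o,T)$ are joined in $\partial B(o,T)$ by a path of length at most $\pi T$.}
\end{equation}
Indeed, the two corresponding points at infinity lie in the boundary of a common maximal flat. They are joined there by an arc of angle at most $\pi$, which crosses finitely many chambers, and the rays from $o$ to a chamber sweep out a flat cone.

If $\rank X=1$, then the curvature is at most $-\nu^2$ for some $\nu>0$, and $Q=h_X(v)$ is the same for all unit vectors $v$. For $\xi,\eta\in\partial X$, let $\gamma_\xi$ be the ray from $o$ to $\xi$, and let $(\xi|\eta)$ be the Gromov product at $o$. Then $e^{-\nu(\xi|\eta)}$ is a metric on $\partial X$ in which antipodal points are at distance one \cite{Bou}. By hyperbolicity,
\begin{equation}\label{eqn:tree}
\bigl|d(\gamma_\xi(t),\gamma_\eta(t'))-t-t'+2\min\{t,t',(\xi|\eta)\}\bigr|\le C.
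\end{equation}
Finally, let $\sigma$ be the $K$-invariant probability measure on $\partial X$. For $s\ge0$ we have (see \cite{Coo})
\begin{equation}\label{eqn:ahlfors}
c\,e^{-Qs}\le\sigma\{\eta:(\xi|\eta)\ge s\}\le Ce^{-Qs},\qquad \vol B(o,s)\le Ce^{Qs}.
\end{equation}

\subsection{The space of translates of $Y$}

Let $H$ be the stabilizer of $Y$ in $G$, and let $\fp_Y=T_oY$. Then $H=\exp(\fp_Y)(H\cap K)$ acts transitively on $Y$, and $\fh=(\fh\cap\fk)\oplus\fp_Y$. The group $H$ is unimodular, so the space $G/H$ of translates of $Y$ has an invariant Radon measure $\mu$. For $A\subset X$, put
\[
\CL_A=\{L:\cc(L)\cap A\ne\emptyset\},
\]
and write $\CL_x$ for $\CL_{\{x\}}$. Any translate $L$ can be written as $gY$ with $d(o,go)=d(o,L)$. Therefore $\mu(\CL_A)<\infty$ for bounded $A$.

The orthogonal complement $\fq$ of $\fh$ is $\theta$-stable and satisfies $[\fh,\fq]\subset\fq$. For $v\in\fp_Y$, the spectra of $\ad v$ on $\fh$ and on $\fq$ are symmetric about $0$, and their positive parts sum to $h_Y(v)$ and $h_X(v)-h_Y(v)$ respectively. Since $\sinh(\lambda)/\lambda\le e^\lambda$, the volume measure of $Y$ in exponential coordinates satisfies
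\begin{equation}\label{eqn:volY}
d\vol_Y(e^wo)\le e^{h_Y(w)}\,dw,\qquad w\in\fp_Y.
\end{equation}

\begin{lem}\label{lem:strict}
There is $\delta>0$ such that $h_Y(w)\le h_X(w)-2\delta|w|$ for all $w\in\fp_Y$.
\end{lem}
\begin{proof}
By compactness and homogeneity, it suffices to rule out $h_Y(w)=h_X(w)$ for $w\neq0$. Such a $w$ belongs to $\{Z\in\fh:[Z,\fq]=0\}$. This set is an ideal of $\fh$ commuting with $\fq$, and hence an ideal of $\fg$. If it were nonzero, $Y$ would contain a factor of $X$.
\end{proof}

\subsection{The process}

We identify the Poisson process $\omega$ on $G/H$ with its support. The cylinders are closed, convex and unbounded, and a.s.\ they form a locally finite family. Hence $\CC$ is connected if and only if any two cylinders belong to a common chain. We write $\CV=X\setminus\CC$ and $\tau(x,y)=\BP[x\leftrightarrow y]$. We let $\tau_m(x,y)$ be the probability that $x$ is joined to $y$ by a chain of at most $m$ cylinders.

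We will use the Mecke formula and the Harris--FKG inequality \cite[Theorems 4.4 and 20.4]{LP}. By the latter,
\begin{equation}\label{eqn:lro}
\begin{aligned}
\tau&\ge\BP[o\in\CC]^2&&\text{if $\CC$ is a.s.\ connected,}\\
\tau_{m+2}&\ge\BP[o\in\CC]^2&&\text{if $\diam(\CC)\le m$ a.s.}
\end{aligned}
\end{equation}

\section{Connectivity probability estimates}\label{sec:prel}

The next lemma contains what we need to know about a single cylinder. Parts (a) and (b) are close to the volume estimates in \cite[Section 4]{BK}, and the proof of (a) is taken from there.

\begin{lem}\label{lem:one}
There are constants $c,C_1$, depending only on $X$ and $Y$, such that the following holds.
\begin{enumerate}
\item[(a)] For unit vectors $v\in\fp_Y$ and $t\ge0$, we have $\mu(\CL_o\cap\CL_{e^{tv}o})\ge c\,e^{-(h_X(v)-h_Y(v))t}$.
\item[(b)] For $x,y\in X$ and $r\ge1$, we have $\mu(\CL_{B(x,r)}\cap\CL_{B(y,r)})\le e^{C_1r-\delta d(x,y)}$.
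\item[(c)] If $d(x,y)\le1$, then $\mu(\CL_x\cap\CL_y)\ge c$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Near $0$, the map $\fq\ni Z\mapsto e^ZY$ is a chart in which $\mu$ has a positive continuous density. The translate $e^ZY$ contains the points $e^Zo$ and
\[
e^Ze^{tv}o=e^{tv}\exp(e^{-t\ad v}Z)o.
\]
It therefore belongs to $\CL_o\cap\CL_{e^{tv}o}$ as soon as $|Z|$ and $|e^{-t\ad v}Z|$ are both below a small constant. Diagonalizing $\ad v$ on $\fq$ shows that the set of such $Z$ has Lebesgue measure at least $c\,e^{-(h_X(v)-h_Y(v))t}$.

(b) A ball of radius $r$ is covered by $e^{Cr}$ unit balls, so we may take $r=1$ and $y=o$. Let $a=a(o,x)$, and let $S$ be the set in \eqref{eqn:shell}. Every $z\in S$ is mapped into $B(x,1)$ by an element of $K$. Hence
\begin{align*}
\mu(\CL_{B(o,1)}\cap\CL_{B(x,1)})\vol(S)&\le\int_S\mu(\CL_{B(o,1)}\cap\CL_{B(z,2)})\,dz\\
&=\int_{\CL_{B(o,1)}}\vol\{z\in S:d(z,L)\le3\}\,\mu(dL).
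\end{align*}
Write $L=gY$ with $d(o,go)\le2$. The last integrand is at most
\[
C\vol_L\{z\in L:d(z,S)\le4\}\le C\vol_Y\{z\in Y:|a(o,z)-a|\le7\}.
\]
By \eqref{eqn:volY} and Lemma \ref{lem:strict}, this is at most $C(1+|a|)^{\dim Y}e^{2\rho(a)-2\delta|a|}$. Now use \eqref{eqn:shell}.

(c) The set in question contains every $L$ within distance $1/2$ of the midpoint of $x$ and $y$.
\end{proof}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] Every $G$-invariant event has probability $0$ or $1$.
\item[(b)] Every fixed geodesic ray a.s.\ meets $\CC$.
\item[(c)] If $\CC$ is a.s.\ connected at some intensity, then the same holds at all larger intensities.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:one}(b), the restrictions of $\omega$ to $\CL_{B(o,r)}$ and $\CL_{B(go,r)}$ are asymptotically independent as $d(o,go)\to\infty$. Approximating an invariant event by events depending on the first restriction gives (a).

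For (b), take points $x_1,x_2,\dots$ on the ray with spacing $D$. If $D$ is large, then
\[
\mu\Bigl(\bigcup_{i\le n}\CL_{x_i}\Bigr)\ge n\Bigl(\mu(\CL_o)-C\sum_{j\ge1}e^{-\delta jD}\Bigr)\to\infty .
\]
For (c), raise the intensity by adding an independent Poisson process. By (b), each new cylinder a.s.\ meets an old one.
\end{proof}

\section{The phase transition in rank one}\label{sec:rankone}

\begin{prop}\label{prop:rankone}
If $\rank X=1$, then $0<u_c<\infty$, and $\diam(\CC)=\infty$ a.s.\ for every $u>0$.
\end{prop}

The lower bound on $u_c$ is obtained by projecting the cylinders to the boundary and applying a multiscale argument in the style of Gou\'er\'e \cite{Gou}. The upper bound follows the strategy of \cite[Section 4]{BT2}.

\begin{proof}
The \emph{shadow} of a cylinder not containing $o$ is its radial projection to $\partial X$. By convexity, the segment between two points of $\cc(L)$ stays at distance at least $d(o,\cc(L))$ from $o$. So the Gromov product of the two points is at least $d(o,\cc(L))-C$. By \eqref{eqn:tree}, there is $C_2\ge1$ such that the shadow has diameter at most
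\[
r(L):=C_2e^{-\nu d(o,\cc(L))}.
\]
Covering a ball around $o$ by unit balls and using \eqref{eqn:ahlfors} gives
\begin{equation}\label{eqn:big}
\mu\{L:r(L)>r\}\le Cr^{-Q/\nu},\qquad 0<r<1.
\end{equation}
Fix antipodal points $\xi_\pm\in\partial X$. By Lemma \ref{lem:basic}(b), a.s.\ on the event $o\notin\CC$, each of them lies in a shadow.

\emph{The diameter.} With positive probability, all $L\in\omega$ have $r(L)\le1/(m+3)$. Intersecting cylinders have intersecting shadows, so on this event $\diam(\CC)>m$. By Lemma \ref{lem:basic}(a), $\diam(\CC)=\infty$ a.s.

\emph{The lower bound.} Let $r_n=100^{-n}$ and fix $N$. For $1\le n\le N$ and $\xi\in\partial X$, let $E(\xi,n)$ be the event that there is a chain of cylinders with $r_N<r(L)\le r_n$, whose first shadow meets $B(\xi,r_n)$ and whose last shadow is not contained in $B(\xi,9r_n)$. By stopping the chain early, we may assume that all of its shadows meet $B(\xi,9r_n)$. The probability $p_n$ of $E(\xi,n)$ does not depend on $\xi$, and $p_N=0$.

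Consider the set of $L$ with $r_{n+1}<r(L)\le r_n$ whose shadow meets $B(\xi,9r_n)$. Its measure does not depend on $\xi$. Averaging over $\xi$ and using \eqref{eqn:ahlfors} and \eqref{eqn:big} shows that this measure is at most $C$.

Suppose that $\omega$ has no point in this set and that $E(\xi,n)$ occurs. Then all members of the stopped chain have $r(L)\le r_{n+1}$. By \eqref{eqn:ahlfors}, the ball $B(\xi,10r_n)$ has an $r_{n+1}$-net of bounded cardinality. Looking at the two ends of the chain, we find net points $\xi_1,\xi_2$ at distance at least $7r_n$ such that both $E(\xi_1,n+1)$ and $E(\xi_2,n+1)$ occur. These two events depend on disjoint sets of cylinders. Therefore
\[
p_n\le Cu+Cp_{n+1}^2,
\]
with $C$ independent of $u$ and $N$. If $4C^2u\le1$, induction gives $p_1\le2Cu$. Now take $\xi=\xi_+$ and let $N\to\infty$. For small $u$, with positive probability no cylinder has $r(L)>r_1$ and no chain has both $\xi_+$ and $\xi_-$ in its shadows. Hence $u_c>0$.

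\emph{The upper bound.} Let $C_3$ be such that geodesic triangles are $C_3$-thin. If $d(o,x)>D$, let $x^-$ be the point of the segment $[o,x]$ at distance $D$ from $x$. Put
\[
S(x)=\{L:d(x,L)\le1/2\}\setminus\CL_{B(x^-,C_3)},
\]
where nothing is removed if $d(o,x)\le D$. By Lemma \ref{lem:one}(b), we can fix $D$ so that $\inf_x\mu(S(x))>0$. If $d(x,y)>2D$, then in the triangle $oxy$, the Gromov product at $x$ or at $y$ exceeds $D$. So $[x,y]$ meets $B(x^-,C_3)$ or $B(y^-,C_3)$, and convexity gives $S(x)\cap S(y)=\emptyset$.

Take a maximal $1/2$-separated subset of $X$, and join points at distance at most one. This graph has bounded degree. Call a vertex $x$ closed if $\omega\cap S(x)=\emptyset$, and note that otherwise $B(x,1/2)\subset\CC$. A given self-avoiding path with $n$ vertices is closed with probability at most $e^{-cun}$, with $c$ independent of $u$. For large $u$ there is therefore a.s.\ no infinite closed path, and so $\CV$ has no unbounded connected subset.

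Suppose now that $\CC$ has two distinct components $\CC_1,\CC_2$. The set
\[
A=\{x:d(x,\CC_1)\le d(x,\CC\setminus\CC_1)\}
\]
is closed and connected, and $\partial A\subset\CV$. Let $U$ be the component of $X\setminus A$ containing $\CC_2$. The closed connected sets $\overline U$ and $X\setminus U$ cover $X$. Since $X$ is homeomorphic to a Euclidean space, it is unicoherent, and so their intersection $\partial U\subset\CV$ is connected. It is also unbounded, because $U$ and $X\setminus U$ are unbounded and complements of balls are connected. Hence $\CC$ is a.s.\ connected for large $u$.
\end{proof}

\section{Proof of $u_c>0$ when $\kappa<0$}\label{sec:small}

Here we count chains, using a spherical function in place of the particle process of \cite{BT2}. Spherical functions were used in a similar way in \cite{Dic}.

\begin{prop}\label{prop:small}
If $\kappa<0$, then $u_c>0$, and $\diam(\CC)=\infty$ a.s.\ for every $u>0$.
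\end{prop}
\begin{proof}
The Harish-Chandra function $\Xi$ is a $K$-invariant function on $X$ with the mean value property $\int_K\Xi(gkx)\,dk=\Xi(go)\Xi(x)$. It satisfies
\begin{equation}\label{eqn:Xi}
e^{-\rho(a)}\le\Xi(e^ao)\le C(1+|a|)^Ce^{-\rho(a)},\qquad a\in\fa^+,
\end{equation}
see \cite[Section 4.6]{GV}. For a $G$-invariant kernel $F\ge0$ on $X$, put $\|F\|=\int F(o,x)\Xi(x)\,dx$. By the mean value property, $\|\cdot\|$ is multiplicative under composition of kernels. By \eqref{eqn:Xi}, it is infinite for a positive constant kernel.

Let $F(x,y)=\mu(\CL_{B(x,1)}\cap\CL_{B(y,1)})$. Comparing the $2$-neighbourhood of $L$ with $L$ as in the proof of Lemma \ref{lem:one}(b), and using \eqref{eqn:volY}, we get
\[
\|F\|=\int_{\CL_{B(o,1)}}\int_{d(x,L)\le2}\Xi(x)\,dx\,\mu(dL)\le C\int_{\fp_Y}(1+|w|)^Ce^{h_Y(w)-h_X(w)/2}\,dw.
\]
This is finite since $\kappa<0$.

If two cylinders share a point $z$, then both belong to $\CL_{B(z',1)}$ for every $z'\in B(z,1)$. By the Mecke formula, the expected number of chains of $j$ distinct cylinders joining $x$ to $y$ is thus at most $u^j(\vol B(o,1))^{1-j}F^{*j}(x,y)$, where $F^{*j}$ is the $j$-fold composition. Consequently
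\[
\|\tau_m\|\le C\sum_{j=1}^m(Cu)^j,
\]
with $C$ independent of $u$. So $\|\tau_m\|<\infty$ for all $u$ and $m$, and $\|\tau\|<\infty$ for small $u$. The result follows from \eqref{eqn:lro} and Lemma \ref{lem:basic}(a).
\end{proof}

\section{The folding inequality}\label{sec:fold}

In this section $\rank X\ge2$, and $u>0$ is fixed.

\subsection{Two decay rates}

For $a\in\fa$, $r>0$ and $m\in\{1,2,\dots,\infty\}$, let $f(a;r,m)$ be the probability that $o$ is joined to $e^ao$ by a chain of at most $m$ cylinders, each of which meets $B(o,r)$. Say that $\beta\ge0$ is \emph{admissible} for $a$ if there are $c,C$ and $m\le\infty$ such that
\begin{equation}\label{eqn:adm}
f(ta;C(1+t),m)\ge c\,e^{-\beta t}\qquad\text{for all }t\ge0.
\end{equation}
Let $\psi(a)$ be the infimum of the admissible $\beta$. Let $\bar\psi(a)\in[0,\infty]$ be the same infimum when $m$ is required to be finite.

A chain from $x$ to $y$ and a chain from $y$ to $z$ combine to a chain from $x$ to $z$, and by the Harris--FKG inequality lower bounds for their probabilities can be multiplied. We call this \emph{concatenation}. Together with Lemma \ref{lem:one}(c), it shows that any bounded distance can be covered with boundedly many cylinders at the cost of a constant factor. In particular, it suffices to check \eqref{eqn:adm} for large $t$ along an arithmetic progression.

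Concatenation also shows that $\psi$ and $\bar\psi$ are subadditive. They are clearly even, positively homogeneous and invariant under the Weyl group. Moreover, if $\beta$ is admissible for each vector in a basis of $\fa$, then there are $c,C,m$ such that
\begin{equation}\label{eqn:basis}
f(a;C(1+|a|),m)\ge c\,e^{-\beta|a|_1}\qquad\text{for all }a\in\fa.
\end{equation}
Here $|\cdot|_1$ is the $\ell^1$-norm in that basis, and $m$ is finite if it is finite for each basis vector.

Concatenating $\lfloor t\rfloor$ steps equal to $a$ gives $\psi(a)\le-\log f(a;r,\infty)$. Letting $r\to\infty$, we obtain
\begin{equation}\label{eqn:taupsi}
0<\tau(o,e^ao)\le e^{-\psi(a)}.
\end{equation}
Thus $\psi$ is a seminorm, and so is $\bar\psi$ whenever it is finite everywhere.

\subsection{Folding onto one wall}

For a simple root $\alpha$, let $\pi_\alpha$ be the orthogonal projection of $\fa$ onto $\ker\alpha$. It maps $\fa^+$ into itself, since distinct simple roots have nonpositive inner product.

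\begin{lem}\label{lem:fold}
Let $a$ be in the interior of $\fa^+$, let $\alpha$ be a simple root, and suppose that $b=\pi_\alpha a\ne0$. Put $\Delta=\rho(a)-\rho(b)>0$. Assume that for some $\beta,C_0>0$ and $m\le\infty$,
\[
f(Ta;C_0T,m)\ge e^{-\beta T}\qquad\text{for all large }T.
\]
Then there are constants $c,C,D,T_0$ such that for all $T\ge T_0$ and all $n\ge1$,
\begin{equation}\label{eqn:fold}
f(2nTb;CnT,2nm)\ge c\,e^{-DT}\Bigl(\sum_{k=0}^n\bigl(4e^{2(\beta-\Delta)T}\bigr)^k\Bigr)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
In this proof, no constant depends on $n$ or $T$.

\emph{Step 1: the paths.} Let $G^\alpha$ be the connected subgroup whose Lie algebra is generated by $\fg_{\pm\alpha}$ and $\fg_{\pm2\alpha}$. Then $X_\alpha=G^\alpha o$ is a symmetric space of rank one, with root multiplicities $m_\alpha$ and $m_{2\alpha}$, and $a-b$ is tangent to it \cite[Chapter IX]{Hel}. The group $G^\alpha$ is transitive on the unit tangent bundle of $X_\alpha$ and commutes with $\exp(\ker\alpha)$. The map $(x,w)\mapsto e^wx$ embeds the product $X_\alpha\times\ker\alpha$ isometrically in $X$.

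In the rest of the proof, $Q$, $\sigma$ and $\gamma_\xi$ refer to $X_\alpha$. Put $\ell=|a-b|$. The reflection $s_\alpha$ permutes the positive roots other than $\alpha$ and $2\alpha$, and so
\begin{equation}\label{eqn:Q}
Q\ell=(m_\alpha+2m_{2\alpha})\alpha(a)=\rho(a)-\rho(s_\alpha a)=2\Delta.
\end{equation}
For $\xi\in\partial X_\alpha$ and $0\le j\le2n$, let
\[
t_j=\min\{j,2n-j\},\qquad x_j^\xi=\bigl(\gamma_\xi(\ell Tt_j),\,jTb\bigr)\in X_\alpha\times\ker\alpha.
\]
For every $\xi$ we have $x_0^\xi=o$, $x_{2n}^\xi=e^{2nTb}o$ and $a(x_j^\xi,x_{j+1}^\xi)=Ta$.

\emph{Step 2: the events.} From now on, the indices $i,j$ range over $0,\dots,2n-1$. For an integer $D_1$, put
\[
S_j^\xi=\CL_{B(x_j^\xi,C_0T)},\qquad P_j^\xi=S_j^\xi\setminus\bigcup_{|i-j|\ge D_1}S_i^\xi.
\]
For given $\xi$, each $L$ belongs to at most $D_1$ of the sets $P_j^\xi$. Let $F_j^\xi$ be the increasing event that $x_j^\xi$ is joined to $x_{j+1}^\xi$ by a chain of at most $m$ cylinders from $\omega\cap P_j^\xi$.

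Since $d(x_i^\xi,x_j^\xi)\ge|i-j||b|T$, Lemma \ref{lem:one}(b) gives $\mu(S_j^\xi\setminus P_j^\xi)\le Ce^{(C_0C_1-\delta|b|D_1)T}$. Fix $D_1$ with $\delta|b|D_1>C_0C_1+\beta$. For large $T$ we then have
\[
\BP[F_j^\xi]\ge p:=\tfrac12e^{-\beta T}.
\]
Let $E^\xi=\bigcap_jF_j^\xi$. By invariance, $q=\BP[E^\xi]$ does not depend on $\xi$, and $q\ge p^{2n}>0$. Each $E^\xi$ implies the event on the left hand side of \eqref{eqn:fold}.

\emph{Step 3: two directions.} For $\xi,\eta\in\partial X_\alpha$, let $k=\min\{n,\lfloor(\xi|\eta)/(\ell T)\rfloor\}$. We claim that for a suitable integer $D_2$ and all large $T$,
\begin{equation}\label{eqn:pair}
\BP[E^\xi\cap E^\eta]\le3\,q^2p^{-2k-2D_2-1}.
\end{equation}
Let $J=\{j:t_j>k+D_2\}$ and $E'=\bigcap_{j\in J}F_j^\eta$. At most $2k+2D_2+1$ indices lie outside $J$, so the Harris--FKG inequality gives
\begin{equation}\label{eqn:Eprime}
\BP[E']\le q\,p^{-2k-2D_2-1}.
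\end{equation}
For $j\in J$ and any $i$, looking at the two factors separately and using \eqref{eqn:tree}, we find
\[
d(x_i^\xi,x_j^\eta)\ge\tfrac12|i-j||b|T+\tfrac12\ell T(t_j-k-1)-C.
\]
Let $S$ be the intersection of $\bigcup_iS_i^\xi$ and $\bigcup_{j\in J}S_j^\eta$. Summing the bound of Lemma \ref{lem:one}(b) over $i$ and $j\in J$ gives $\mu(S)\le Ce^{(C_0C_1-\delta\ell D_2/2)T}$. We can therefore fix $D_2$ so that $u\mu(S)p^{-2D_1}\le1$ for all large $T$.

Condition on $\omega\cap S$, and let $N$ be its cardinality. The events $E^\xi$ and $E'$ are then independent. Let $I$ be the set of indices $i$ such that $P_i^\xi$ contains no point of $\omega\cap S$. At most $D_1N$ indices lie outside $I$. If $E^\xi$ occurs, then the events $F_i^\xi$, $i\in I$, occur for the configuration $\omega\setminus S$. These events are increasing, so, with $I$ regarded as fixed,
\[
\BP[E^\xi\mid\omega\cap S]\le\BP\Bigl[\bigcap_{i\in I}F_i^\xi\Bigr]\le q\,p^{-D_1N},
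\]
where the last step is the Harris--FKG inequality. In the same way, $\BP[E'\mid\omega\cap S]\le\BP[E']p^{-D_1N}$. Since $N$ is Poisson with mean $u\mu(S)$,
\[
\BP[E^\xi\cap E']\le q\,\BP[E']\,\BE[p^{-2D_1N}]\le q\,\BP[E']\exp\bigl(u\mu(S)p^{-2D_1}\bigr)\le3q\,\BP[E'].
\]
Together with \eqref{eqn:Eprime}, this proves \eqref{eqn:pair}.

\emph{Step 4: the second moment.} Let $Z=\int 1_{E^\xi}\,\sigma(d\xi)$, so that $\BE[Z]=q$. By \eqref{eqn:ahlfors} and \eqref{eqn:Q}, the pairs $(\xi,\eta)$ with a given value of $k$ have measure at most $Ce^{-2\Delta Tk}$. Hence
\[
\BE[Z^2]\le Cq^2p^{-2D_2-1}\sum_{k=0}^n\bigl(p^{-2}e^{-2\Delta T}\bigr)^k.
\]
Since $\BP[Z>0]\ge\BE[Z]^2/\BE[Z^2]$, we obtain \eqref{eqn:fold} with $D=(2D_2+1)\beta$.
\end{proof}

\subsection{Iterating over the walls}

\begin{prop}\label{prop:dich}
Let $\phi=\psi$, or let $\phi=\bar\psi$ and assume that $\bar\psi$ is finite everywhere. Then either $\phi\equiv0$, or $\phi\ge\rho$ on $\fa^+$.
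\end{prop}
\begin{proof}
Let $a$ and $\alpha$ be as in Lemma \ref{lem:fold}. The assumption of the lemma holds for every $\beta>\phi(a)$, with $m$ finite if $\phi=\bar\psi$. Applying \eqref{eqn:fold} with $n$ fixed and $T\to\infty$ gives $\phi(b)\le(\beta-\Delta)^++D/(2n)$. Let $n\to\infty$ and then $\beta\downarrow\phi(a)$. This yields the folding inequality
\begin{equation}\label{eqn:foldineq}
\phi(\pi_\alpha a)\le\bigl(\phi(a)-\rho(a)+\rho(\pi_\alpha a)\bigr)^+.
\end{equation}
Since $\dim\fa\ge2$, the vectors $a$ for which we have proved this are dense in $\fa^+$.

Suppose first that $\phi$ is a norm. The left hand side of \eqref{eqn:foldineq} is then positive, so the positive part can be dropped. By continuity,
\[
(\phi-\rho)(\pi_\alpha a)\le(\phi-\rho)(a)\qquad\text{for all }a\in\fa^+\text{ and all simple }\alpha.
\]
Let $\Pi$ be the product of all the $\pi_\alpha$, in some order. If $|\Pi a|=|a|$, then $a$ lies in every $\ker\alpha$, so that $a=0$. Thus $\Pi$ has operator norm less than one, and
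\[
(\phi-\rho)(a)\ge(\phi-\rho)(\Pi^ja)\to0\qquad\text{as }j\to\infty.
\]

Suppose instead that $\phi$ is not a norm. Its kernel is invariant under the Weyl group, and so contains some $\fa_i$. Let $\alpha$ be a simple root of $X_i$. Then $a-\pi_\alpha a\in\fa_i$, and hence $\phi(\pi_\alpha a)=\phi(a)$. Now \eqref{eqn:foldineq} reads $\phi(a)\le(\phi(a)-\Delta)^+$ with $\Delta>0$, which forces $\phi(a)=0$. By density and invariance, $\phi\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:main}}\label{sec:main}

\begin{prop}\label{prop:conn}
If $\rank X\ge2$ and $\psi\equiv0$, then $\CC$ is a.s.\ connected.
\end{prop}
\begin{proof}
We may apply Lemma \ref{lem:fold} with $\beta=\Delta/2$. Fix $T\ge T_0$ with $4e^{-\Delta T}\le1/2$. The right hand side of \eqref{eqn:fold} is then bounded below uniformly in $n$, so $0$ is admissible for $b=\pi_\alpha a$. Such vectors $b$ span each of the hyperplanes $\ker\alpha$, and hence they span $\fa$. By \eqref{eqn:basis}, there are constants $c_4,C_4$ with
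\[
f(a;C_4(1+|a|),\infty)\ge c_4>0\qquad\text{for all }a\in\fa.
\]

Fix two translates $L,L'$, and let $A$ be the event that some point of $L$ is joined to some point of $L'$. Fix an integer $J>\pi C_1C_4/\delta$ and a radius $R$. For large $T$, both $L$ and $L'$ meet $\partial B(o,T)$. Connect them by a path as in \eqref{eqn:sphere}, and cut it into $J$ pieces of equal length. By concatenation, with probability at least $c_4^J$ the event $A$ is realized by cylinders which each meet one of $J$ given balls. These balls have radius $C_4(1+\pi T/J)$ and are centred on $\partial B(o,T)$.

By Lemma \ref{lem:one}(b) and the choice of $J$, the probability that some cylinder meets both $B(o,R)$ and one of these balls tends to $0$ as $T\to\infty$. So $A$ occurs for $\omega\setminus\CL_{B(o,R)}$ with probability at least $c_4^J$, and therefore
\[
\BP[A\mid\omega\cap\CL_{B(o,R)}]\ge c_4^J\qquad\text{for every }R.
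\]
L\'evy's $0$--$1$ law gives $\BP[A]=1$. By the Mecke formula, the expected number of pairs of cylinders of $\omega$ which do not belong to a common chain is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\CC$ is not a.s.\ connected, then $\psi\ge\rho$ on $\fa^+$ by Propositions \ref{prop:dich} and \ref{prop:conn}, and \eqref{eqn:gap} follows from \eqref{eqn:taupsi}. If $\CC$ is a.s.\ connected, then \eqref{eqn:gap} fails by \eqref{eqn:lro}. Thus $\CC$ is a.s.\ connected if and only if
\begin{equation}\label{eqn:crit}
f(a;r,\infty)>e^{-\rho(a)}\qquad\text{for some $a\in\fa^+$ and $r<\infty$.}
\end{equation}
The left hand side is continuous in $u$, because it concerns $\omega$ on a set of finite measure. So the set of $u$ satisfying \eqref{eqn:crit} is open. It contains all large $u$, by Lemma \ref{lem:one}(c) applied with $|a|=1$. By Lemma \ref{lem:basic}(c), it equals $(u_c,\infty)$, and $u_c<\infty$.
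\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:basic}(c), Propositions \ref{prop:rankone} and \ref{prop:small} and the previous proof, it remains to show that $u_c=0$ when $\rank X\ge2$ and $\kappa\ge0$.

Choose a unit vector $v\in\fp_Y$ with $h_X(v)-h_Y(v)\le\lambda:=h_X(v)/2$. Suppose that for some $u>0$ the set $\CC$ is not a.s.\ connected, so that \eqref{eqn:gap} holds. Let $M(t)=\mu(\CL_o\cap\CL_{e^{tv}o})$. Then $1-e^{-uM(t)}\le e^{-\lambda t}$, and together with Lemma \ref{lem:one}(a) this gives
\[
c\,e^{-\lambda t}\le M(t)\le Ce^{-\lambda t},\qquad t\ge0.
\]
Fix $D$ such that $M(t+D)\le M(t)/2$ for all $t\ge0$, and put $y_j=e^{jDv}o$. For $0<j<n$, let
\[
S_j=(\CL_{y_0}\cap\CL_{y_j})\setminus\CL_{y_{j+1}},\qquad S_j'=(\CL_{y_j}\cap\CL_{y_n})\setminus\CL_{y_{j-1}}.
\]
A cylinder meets a geodesic in an interval, so these $2(n-1)$ sets are pairwise disjoint. Moreover $\mu(S_j)\ge M(jD)/2$ and $\mu(S'_j)\ge M((n-j)D)/2$. If for some $j$ the process $\omega$ has a point in each of $S_j$ and $S_j'$, then $y_0\leftrightarrow y_n$. These $n-1$ events are independent, and each has probability at least $c\,e^{-\lambda nD}$. Hence
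\[
\tau(y_0,y_n)\ge1-\exp\bigl(-c(n-1)e^{-\lambda nD}\bigr).
\]
For large $n$ this exceeds $e^{-\lambda nD}$, contradicting \eqref{eqn:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:diam}}\label{sec:diam}

For chains of bounded length, Proposition \ref{prop:dich} gives an arbitrarily small exponential decay rate, but not a constant lower bound. We compensate for this by finding exponentially many well separated routes between two given cylinders.

\begin{lem}\label{lem:routes}
Suppose that $\rank X\ge2$ and that $h_Y(v)>0$ for some unit vector $v\in\fp_Y$. Then there is $\lambda=\lambda(X,Y)>0$ with the following property. For any translates $L_1,L_2$ and all sufficiently large $T$, there are at least $e^{\lambda T}$ paths from $L_1$ to $L_2$, each of length at most $60T$, which are at distance at least $\lambda T$ from each other.
\end{lem}

\begin{proof}
Here $c$ and $C$ may depend on $L_1$ and $L_2$. We may choose $\fa$ to contain $v$. Write $\fg=\fn^-\oplus\fz\oplus\fn$ according to the sign of the eigenvalues of $\ad v$. Let $P$ and $P^-$ be the stabilizers of the points at infinity in the directions $v$ and $-v$. Their Lie algebras are $\fz\oplus\fn$ and $\fz\oplus\fn^-$. Elements of a compact subset of $P$ move the points $e^{Rv}o$, $R\ge0$, by a bounded distance, and the same holds for $P^-$ and $e^{-Rv}o$. By the Bruhat decomposition, $n\mapsto nP^-$ is a diffeomorphism from $N=\exp\fn$ onto a dense open set $\Omega\subset G/P^-$. Since $h_Y(v)>0$, we can fix $0\ne Z\in\fh\cap\fn^-$.

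\emph{Step 1: two curves in $G$.} Write $L_i=g_iY$ for $i=1,2$. Take a smooth curve $\zeta(t)$ in $G/P^-$ with $\zeta(0)\in g_1\Omega\cap g_2\Omega$. For small $t$, define $n_i(t)\in N$ by $g_ie^{tZ}n_i(t)P^-=\zeta(t)$. For $U_i\in\fz$, put
\[
k_i(t)=g_ie^{tZ}n_i(t)e^{tU_i}.
\]
Then $k_i(t)P^-=\zeta(t)$, and
\[
V_i:=k_i(0)^{-1}k_i'(0)=\Ad(n_i(0))^{-1}Z+n_i(0)^{-1}n_i'(0)+U_i.
\]
Since $Z\notin\fz\oplus\fn$, the same is true of $V_i$. So $V_i$ has a nonzero component in $\fg_{\alpha_i}$ for some root with $\alpha_i(v)<0$.

The $\fn$-component of $V_i$ is the image of $\zeta'(0)$ under a linear isomorphism which depends only on $g_i$ and $\zeta(0)$. Choosing $\zeta'(0)$ generically, and then $U_1$ and $U_2$, we can therefore arrange that $V_i$ has a nonzero component in $\fg_\alpha$ for every root in
\[
\Sigma_i=\{\alpha:\alpha(v)\ge0\}\cup\{\alpha_i\}.
\]

\emph{Step 2: two half circles in $\fa$.} Fix a unit vector $v'\in\fa$ orthogonal to $v$, and choose $v_i=\pm v'$ with $\alpha_i(v_i)\le0$. Put $w_i(s)=\cos(s)v+\sin(s)v_i$ for $0\le s\le\pi$. We claim that for each $s$, some $\alpha\in\Sigma_i$ is negative on $w=w_i(s)$.

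For $s<\pi/2$, take $\alpha_i$. For $s\ge\pi/2$ we have $\langle v,w\rangle\le0$. By the formula for the Killing form, $\langle v,w\rangle=\sum_\alpha c_\alpha\alpha(v)\alpha(w)$ with all $c_\alpha>0$. If the claim failed, then $\alpha(w)<0$ would imply $\alpha(v)<0$. All terms of the sum would then be nonnegative and at least one would be positive, which is impossible.

By compactness, there is $\lambda_1>0$ such that for each $s$, some $\alpha\in\Sigma_i$ has $\alpha(w_i(s))\le-\lambda_1$. There are only finitely many possibilities for $(\alpha_i,v_i)$, so $\lambda_1$ can be chosen independently of $L_1$ and $L_2$.

\emph{Step 3: separation.} For small $t\ne t'$ we have $k_i(t)^{-1}k_i(t')=\exp((t'-t)V)$, with $V$ close to $V_i$. Let $w=w_i(s)$, let $\alpha$ be as above, and put $g=e^{-Rw}\exp((t'-t)V)e^{Rw}$ for $R\ge0$. For a fixed regular $A\in\fa$, the $\fg_\alpha$-component of $\Ad(g)A$ is
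\[
e^{-R\alpha(w)}\bigl(-(t'-t)\alpha(A)V_\alpha+O(|t-t'|^2)\bigr),
\]
where $V_\alpha$ is the $\fg_\alpha$-component of $V$. Hence $\|\Ad g\|\ge c|t-t'|e^{\lambda_1R}$. On the other hand $\|\Ad g\|\le e^{\Lambda d(o,go)}$, where $\Lambda$ is the largest norm of a root. So if $R\ge T$, and $t,t'$ lie in a small fixed interval around $0$ with $|t-t'|\ge e^{-\lambda_1T/2}$, then
\begin{equation}\label{eqn:sep}
d\bigl(k_i(t)e^{Rw_i(s)}o,\;k_i(t')e^{Rw_i(s)}o\bigr)\ge\frac{\lambda_1T}{2\Lambda}-C.
\end{equation}

\emph{Step 4: the routes.} Define
\[
\Gamma_t(s)=\begin{cases}k_1(t)\exp\bigl((1+s)Tw_1(s)\bigr)o,&0\le s\le\pi,\\
k_2(t)\exp\bigl((1+s)Tw_2(2\pi-s)\bigr)o,&\pi<s\le2\pi.\end{cases}
\]
Since $k_1(t)^{-1}k_2(t)\in P^-$, the jump at $s=\pi$ has length at most $C$. Since $n_i(t)e^{tU_i}\in P$ and $g_ie^{tZ}Y=L_i$, the endpoints are within distance $C$ of $L_1$ and $L_2$. Away from the jump, the speed is at most $8T$. Filling in the three gaps by segments gives a path from $L_1$ to $L_2$ of length at most $16\pi T+C\le60T$.

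Let $t,t'$ be as in \eqref{eqn:sep}, and let $d_*=d(\Gamma_t(s),\Gamma_{t'}(s'))$. Comparing distances to $o$ gives $d_*\ge T|s-s'|-C$, while \eqref{eqn:sep} gives
\[
d_*\ge\frac{\lambda_1T}{2\Lambda}-8T|s-s'|-C.
\]
Thus $d_*\ge\lambda_1T/(18\Lambda)-C$. There is room for $c\,e^{\lambda_1T/2}$ values of $t$, so the lemma holds with $\lambda=\min\{\lambda_1/3,\lambda_1/(20\Lambda)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
(a) The first two cases are contained in Propositions \ref{prop:rankone} and \ref{prop:small}. In the third case, every cylinder projects to a unit ball in the factor in question. So for each $m$ the function $\tau_m$ vanishes somewhere, and we conclude by \eqref{eqn:lro} and Lemma \ref{lem:basic}(a).

(b) Take first $u=1$. By Lemma \ref{lem:one}(a),
\[
\bar\psi(a(o,e^vo))\le h_X(v)-h_Y(v),\qquad v\in\fp_Y.
\]
The set where $\bar\psi$ is finite is a subspace of $\fa$ invariant under the Weyl group. Since $Y$ has a nontrivial projection to every factor, this subspace is all of $\fa$. Since $\kappa>0$, the same bound shows that $\bar\psi<\rho$ somewhere on $\fa^+$. By Proposition \ref{prop:dich}, $\bar\psi\equiv0$.

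The assumption $\kappa>0$ also shows that Lemma \ref{lem:routes} applies. Let $\varepsilon=\min\{\lambda,\delta\lambda/4\}$. By \eqref{eqn:basis}, there are $C_5<\infty$ and $m<\infty$ such that
\begin{equation}\label{eqn:cheap}
f(a;C_5(1+|a|),m)\ge c\,e^{-\varepsilon|a|/120}\qquad\text{for all }a\in\fa.
\end{equation}
With the same $C_5$ and $m$, and a constant $c$ depending on $u$, this holds for every $u>0$. Indeed, for $u>1$ it follows by monotonicity, and for $u<1$ a given chain survives thinning with probability at least $u^m$. Fix an integer $J\ge120C_1C_5/(\delta\lambda)$.

Now fix $u$ and two translates $L_1,L_2$. For large $T$, take $M=\lfloor e^{\varepsilon T}\rfloor$ of the paths from Lemma \ref{lem:routes}, and cut each into $J$ pieces of equal length. Let $B_i$ be the union of the balls of radius $C_5(1+60T/J)$ around the starting points of the pieces of the $i$th path. By \eqref{eqn:cheap} and concatenation, with probability at least $c\,e^{-\varepsilon T/2}$ the ends of this path are joined by a chain of at most $Jm$ cylinders from $\CL_{B_i}$. By Lemma \ref{lem:one}(b) and the choice of $J$,
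\[
\mu\Bigl(\CL_{B_i}\cap\bigcup_{j\ne i}\CL_{B_j}\Bigr)\le CMe^{-\delta\lambda T/2}\le Ce^{-\varepsilon T}.
\]
So for large $T$, with probability at least $c\,e^{-\varepsilon T/2}$ there is such a chain in $\CL_{B_i}\setminus\bigcup_{j\ne i}\CL_{B_j}$. These $M$ events are independent, and the probability that none of them occurs is at most $\exp(-cMe^{-\varepsilon T/2})$. This tends to $0$ as $T\to\infty$.

Hence, a.s., some point of $L_1$ is joined to some point of $L_2$ by a chain of at most $Jm$ cylinders. By the Mecke formula, $\diam(\CC)\le Jm$ a.s., and $Jm$ depends only on $X$ and $Y$.
\end{proof}

\end{document}
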